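\documentclass[a4paper,11pt]{article}
\usepackage{jheppub,amsmath,slashed}

\title{\boldmath Anomalous $ZZ\gamma$ and $Z\gamma\gamma$ couplings at $e^+e^-$ colliders in the presence of dimension-6 operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Projected limits on dimension-8 neutral triple gauge couplings assume that all dimension-6 coefficients vanish, although these induce the same signal at one loop. We relax this assumption. We give the one-loop dimension-6 amplitude for $e^+e^-\to Z_L\gamma$ in closed form at leading power in $v/\sqrt s$. It is complete for right-handed electrons. For left-handed electrons it covers all operators except $\mathcal O_W$ and $\mathcal O_{\tilde W}$. We then derive limits marginalized over these loops and over the distinguishable dimension-8 contact terms. With 1~ab$^{-1}$ and dimension-6 coefficients known to 0.1~TeV$^{-2}$ (0.01~TeV$^{-2}$ for four-fermion operators and one electron current), marginalization weakens the limits by at most 7\% at the ILC and about 15\% at CLIC. With ideal quark tagging, the marginalized limits on the three CP-violating coefficients are 13--15 (ILC) and 6--8 (CLIC) times stronger than the mono-photon limits obtained with all other operators set to zero.}

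\begin{document}
\maketitle

\section{Introduction}

The Standard Model (SM) has no tree-level vertex with three neutral gauge bosons. In its effective field theory (SMEFT), such anomalous neutral triple gauge couplings (aNTGCs) first appear at dimension 8 \cite{Degrande}. The process $e^+e^-\to Z\gamma$ is therefore a standard probe of that order.

Jahedi and Lahiri \cite{JL} applied the optimal observable technique (OOT) to the mono-photon final state at the ILC and CLIC, and ref.~\cite{Jahedi} treated $ZZ$ production. Visible $Z$ decays do better, because the decay azimuth exposes the interference with the SM \cite{EHX20,PRW}. The strongest $Z\gamma$ projections known to us, by Ellis, He and Xiao \cite{EHX20,EHX25}, exploit this.

All these projections set the dimension-6 coefficients to zero. Ref.~\cite{JL} estimates that dimension-6 loops can reach 50\% of the tree-level effect at CLIC, and leaves a marginalized analysis open. The closest later work is by Beis and Dedes \cite{BD}, who derived the neutral vertices induced by fermion triangles with dimension-6 insertions. Electroweak SMEFT corrections to diboson production are also studied in refs.~\cite{CMV,EW}. The vertices alone do not settle the question, since loops that pass through the electron line contribute at the same order. To our knowledge these loops have not been given, and no aNTGC projection has been marginalized over dimension-6 operators.

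In this work we classify the one-loop dimension-6 contributions that grow with energy, evaluate them, and carry out the marginalization. Two operators, which matter only for left-handed electrons, remain uncomputed. The use of the decay azimuth is due to refs.~\cite{EHX20,EHX25}. Our advance over them lies in the assumptions under which the limits hold, and we claim no gain in raw statistical reach.

Section~\ref{sec:th} derives the amplitudes and section~\ref{sec:oot} the observables. Section~\ref{sec:col} fixes the collider setup. Section~\ref{sec:res} gives the limits, and section~\ref{sec:con} concludes.

\section{Theoretical framework}
\label{sec:th}

We write $M=M_Z$, $g_Z=g/c_w$ and $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}X^{\rho\sigma}$. A chiral fermion $f$ has isospin $T_f$, hypercharge $Y_f$, colour multiplicity $N_f$ and $Z$ coupling $g_Zg_f$, with $g_f=T_f-Q_fs_w^2$. Its chirality is $\sigma_f=-1$ for $L$ and $+1$ for $R$. The label $\chi=L,R$ refers to the electron, with current $j^\mu_\chi$ and $\hat g_\chi=g_\chi/(s_wc_w)$. The only fermion mass kept is $m_t$. We work to first order in the Wilson coefficients. Operators that flip the electron chirality do not interfere with the SM and are dropped.

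\subsection{Dimension eight effective operators}

The operators of refs.~\cite{Degrande,JL} are
\begin{equation}
\mathcal O_{XX'}=iH^\dagger X_{\mu\nu}X'^{\mu\rho}\{D_\rho,D^\nu\}H+\text{h.c.},\qquad XX'=\tilde BW,\ BW,\ WW,\ BB .
\end{equation}
Their $\gamma$ and $Z$ exchange diagrams are equivalent to the contact interaction
\begin{equation}
\mathcal L=\frac{e^2}{M^2}\sum_\chi j^\mu_\chi Z^\nu\big(H_1^\chi F_{\mu\nu}+H_3^\chi\tilde F_{\mu\nu}\big),\qquad H_i^\chi=\hat g_\chi h_i^Z-h_i^\gamma .
\label{eq:contact}
\end{equation}
The form factors $h_i^V$ printed in ref.~\cite{Degrande} give\footnote{The quadratic cross section in section 3.2 of ref.~\cite{Degrande} corresponds to twice this $H_3$. In that normalization our limits on $C_{\tilde BW}$ would be halved.}
\begin{equation}
H_1^\chi=\frac{v^2M^2}{\Lambda^4}\Big[\Big(\frac{Y_\chi}{4c_w^2}+\frac{T_\chi}{4s_w^2}\Big)C_{BW}-\frac{4Y_\chi C_{BB}+T_\chi C_{WW}}{4s_wc_w}\Big],\quad
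H_3^\chi=\frac{v^2M^2}{\Lambda^4}\frac{\hat g_\chi C_{\tilde BW}}{4s_wc_w}.
\label{eq:map}
\end{equation}
At high energy the $Z$ is longitudinal. Let $k,\epsilon$ be the photon momentum and polarization, and $p$ the $Z$ momentum. Up to a phase, the amplitudes for the two photon helicities are
\begin{equation}
\mathcal M=\frac{e^2}{M^3}(H_3\pm iH_1)\,S,\qquad S=j^\mu f_{\mu\nu}p^\nu,\qquad |S|=\frac{s^{3/2}}{\sqrt2}\,z .
\label{eq:S}
\end{equation}
Here $f_{\mu\nu}=k_\mu\epsilon^*_\nu-k_\nu\epsilon^*_\mu$, and $z=(1\pm\cos\theta)/2$ according to the helicities.

The other tree-level effects through dimension 8 are classified in ref.~\cite{GLS}. Shifts of three-point couplings rescale the SM amplitude. Label the electron spinors 1 and 2, a positive-helicity photon 3, and the $Z$ by $\mathbf 4$. There are three contact terms:
\begin{equation}
\langle1\mathbf4\rangle[23][3\mathbf4],\qquad \langle1\mathbf4\rangle[23][3|p_1-p_2|\mathbf4\rangle,\qquad [3\mathbf4]^2\langle1|p_3-p_4|2].
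\end{equation}
The first is eq.~\eqref{eq:contact}, and the third occurs only for $e_L$. By momentum conservation, the second is a combination of the first and of $\langle1\mathbf4\rangle^2[13][23]$. The latter is $tu$ times the SM structure $\langle1\mathbf4\rangle^2/(\langle13\rangle\langle23\rangle)$. The general amplitude is thus
\begin{equation}
\mathcal M=(1+\delta_\chi+\rho_\chi\,tu)\,\mathcal M_{\rm SM}+\mathcal M_H+\omega\,\mathcal M_{++},
\label{eq:gen}
\end{equation}
where $\mathcal M_H$ follows from eq.~\eqref{eq:contact} and $\mathcal M_{++}$ is the third term. ${\rm Im}\,\rho_\chi$ is a pure phase at first order and drops out. We leave $\delta_\chi$, ${\rm Re}\,\rho_\chi$ and the complex $\omega$ free.

Some fermionic dimension-8 operators also feed $H_i^\chi$: the class $\psi^2XH^2D$, and the operator behind ${\rm Im}\,\rho_L$. At first order this process cannot tell them apart from aNTGCs. Our limits on $H_i^\chi$ include them. Our limits on the $C_{XX'}$ assume, as usual, that they are absent.

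\subsection{Dimension six operators at one loop}
\label{sec:six}

We use the Warsaw basis \cite{Warsaw} and write $c_i=C_i/\Lambda^2$. The longitudinal polarization vector is $p^\mu/M-Mk^\mu/(k\cdot p)$. By the Ward identity, the first part gives the amplitude for the Goldstone boson $G^0$. The second part carries an explicit factor $M/\sqrt s$. Neither has a power singularity as $v\to0$, and the symmetry $H\to-H$ makes both odd in $v$. The leading term is therefore of order $c_iv\sqrt s$, times logarithms. We write it as
\begin{equation}
\delta\mathcal M=\frac{ev}{16\pi^2s}\sum_i\kappa_ic_i\,S,\qquad\text{that is,}\qquad
\delta H=U\sum_i\kappa_ic_i,\quad U=\frac{M^3v}{16\pi^2es}.
\label{eq:kappa}
\end{equation}
For equal Wilson coefficients the ratio of loop to tree is about $0.0075\,\kappa\Lambda^2/s$. It falls with energy, whereas the estimate $\alpha_{\rm EM}\Lambda^2/(4\pi v^2)$ of refs.~\cite{Degrande,JL} does not.

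To find the diagrams, we use Feynman gauge with a $W$ gauge-fixing term covariant under $U(1)_{\rm em}$ \cite{Fujikawa}. The SM then has no $\gamma W^\pm G^\mp$ vertex.

\begin{enumerate}
\item The bosonic SM and all bosonic dimension-6 operators are invariant under $H\to H^*$, $B\to-B$, $W\to-W^T$. The fields $\gamma$, $Z$, $G^0$ and the neutral Higgs currents are odd. Hence a bosonic loop that carries both final bosons and meets the electron line at one point vanishes. A loop attached at one point that carries only $G^0$ vanishes by current conservation.

\item The operators $\mathcal O_{He}$ and $\mathcal O^{(1,3)}_{H\ell}$ couple $v\,\partial_\mu G$ to lepton currents. A rotation of the lepton fields removes these couplings. Its Jacobian is the closed-loop anomaly computed below. For $\mathcal O^{(3)}_{H\ell}$ it also leaves a $G^0e\nu W$ vertex.

\item Apart from closed fermion loops, the Goldstone amplitude now has only loops in which a boson leaves the lepton line and returns to it. A SM vertex that emits $G^0$ turns a vector into a scalar. The scalar must turn back by emitting the photon, and at order $v$ only the operators $X^2H^2$ allow this. No bosonic operator has a $G^0VV$ vertex at order $v$. What remains is one box topology and the $W$ loop with the vertex of step 2.

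\item The second part of the polarization vector can be evaluated at $v=0$. Higgs fields in an operator must then close into a scalar loop. This loop vanishes by step 1 or is proportional to a mass squared. Only four-fermion operators, $\mathcal O_W$ and $\mathcal O_{\tilde W}$ remain. They are also the only candidates for a transverse amplitude growing like $s$.
\end{enumerate}

By step 1, $\mathcal O_W$ and $\mathcal O_{\tilde W}$ need a $W$ on the lepton line, so they do not affect $e_R$. We have not computed them for $e_L$. All other contributions are evaluated next. The overall sign for each operator is not needed and is not tracked.

\subsection{Closed fermion loops}

For a fermion of mass $m$, define
\begin{equation}
B(q^2)=-\!\int_0^1\!dx\ln\Big[1-x(1-x)\frac{q^2}{m^2}\Big],\qquad
\mathcal T(a,b)=\!\int\!\frac{x_1x_3\,a\;dx_1dx_2}{x_1x_3a+x_1x_2b-m^2},
\end{equation}
with $x_1+x_2+x_3=1$. Let $I$ be the second integral with numerator 1, at $(a,b)=(M^2,s)$. Then $\mathcal T(s,M^2)+\mathcal T(M^2,s)=\frac12+m^2I$.

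Setting $x_3=(1-x_1)\xi$ and symmetrizing in $x_1$ gives $\mathcal T(M^2,s)=-\frac12M^2\int_0^1d\xi\,\xi B'(\xi M^2+(1-\xi)s)$. At large $s$,
\begin{equation}
\mathcal T(M^2,s)\to\frac{M^2}{2s}\big[B(M^2)-B(s)-1\big],\qquad B(s)\to2-\ln\frac s{m^2}+i\pi .
\end{equation}
For $m=0$ the bracket equals $\ln(s/M^2)-1$. For the top quark,
\begin{equation}
sI\to\tfrac12\big[\ln(s/m_t^2)-i\pi\big]^2+2\arcsin^2(M/2m_t).
\end{equation}

We use the known triangle amplitude \cite{Rosenberg,GLR}. Take a real photon, a vector field $V$ of virtuality $a$ and an axial field $A$ of virtuality $b$, each with polarization orthogonal to its momentum. With the vector current conserved, the triangle equals
\begin{equation}
\frac{N_feQ_f}{\pi^2}\,\mathcal T(a,b)\,V^\mu A^\nu\tilde F_{\mu\nu}.
\end{equation}
The replacement $\mathcal T\to\mathcal T-\frac12$ moves the anomaly to the vector leg. Gauge invariance requires it to sit on the dimension-6 vertex \cite{Bonnefoy}. Below, $x_{V,A}$ and $z_{V,A}$ are the vector and axial couplings on the $s$-channel and $Z$ legs.

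\paragraph{Four-fermion operators.}
For $c\,j_\chi^\mu\bar f\gamma_\mu f$, the coefficient of $(N_feQ_f/\pi^2)\,j^\mu Z^\nu\tilde F_{\mu\nu}$ is
\begin{equation}
x_Vz_A\big[\mathcal T(s,M^2)-\tfrac12\big]-x_Az_V\mathcal T(M^2,s)=x_Vz_Am^2I-(x_Vz_A+x_Az_V)\mathcal T(M^2,s).
\end{equation}
Here $x_Vz_A+x_Az_V=-c\,\sigma_fg_Zg_f/2$, and $x_Vz_A=c\,g_Z/8$ for the top. Therefore
\begin{equation}
\kappa_{4f}=2N_fQ_f\sigma_fg_Z^2g_f\big[B(M^2)-B(s)-1\big]+8\,\delta_{ft}\frac{m_t^2}{v^2}\,sI .
\label{eq:k4f}
\end{equation}
For identical fermions, $c$ denotes the coefficient in the Feynman rule. The coefficient of eq.~\eqref{eq:contact} falls as $1/s$, so no growing transverse amplitude arises.

\paragraph{Higgs currents.}
The operators $\mathcal O_{Hf}$ shift the $Z$ coupling of $f$ by $\delta z$, with $|\delta z|=Mv|c|$; their triangles are treated in ref.~\cite{BD}. A shift on the $s$-channel leg is power suppressed. A shift on the final $Z$ gives
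\begin{equation}
x_V\delta z_A\mathcal T(s,M^2)+x_A\delta z_V\big[\tfrac12-\mathcal T(M^2,s)\big]\to\tfrac12(x_V\delta z_A+x_A\delta z_V).
\end{equation}
Summing $\gamma$ and $Z$ exchange,
\begin{equation}
\kappa_{Hf}=4\sum_fN_fQ_f\sigma_f\,\mathcal C_{\chi f},\qquad \mathcal C_{\chi f}=g'^2Y_\chi Y_f+g^2T_\chi T_f .
\label{eq:kHf}
\end{equation}
The sum runs over the multiplet, with an extra factor $2T_f$ for triplet operators. As a check, coefficients proportional to $Y_f$ cancel over a generation. They must, because that combination is equivalent to bosonic operators.

\paragraph{Top dipoles.}
Write the Goldstone coupling as $(\partial_\mu G^0/2v)\,\bar t\gamma^\mu\gamma_5t$. By Furry's theorem, the boson that is not at the dipole vertex contributes only through its vector coupling. Let it have incoming momentum $r$ and polarization $\varepsilon$, and let $P$ enter the axial vertex. Put $\Gamma=\sigma^{\mu\nu}V_{\mu\nu}P_R$ and $\Gamma(a,b)={\rm tr}(\Gamma\slashed a\slashed b)$. The numerator is
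\begin{equation}
m_t\,{\rm tr}\,\Gamma\big(\slashed\ell_1\slashed\varepsilon\slashed\ell_2\slashed P-\slashed\ell_1\slashed\varepsilon\slashed P\slashed\ell_3-\slashed\varepsilon\slashed\ell_2\slashed P\slashed\ell_3+m_t^2\slashed\varepsilon\slashed P\big),
\end{equation}
with $\ell_2=\ell_1-r$ and $\ell_3=\ell_2-P$. After the Feynman shift $\ell_1\to(1-x_1)r+x_3P$ it becomes $m_tn$, where
\begin{align}
n={}&-(P^2+2x_1r\!\cdot\!P)\,\Gamma(\varepsilon,r)-4x_1x_3\big[\varepsilon\!\cdot\!P\,\Gamma(r,P)-r\!\cdot\!P\,\Gamma(\varepsilon,P)\big]\nonumber\\
&-4x_1(1-x_1)\big[\varepsilon\!\cdot\!r\,\Gamma(r,P)-r^2\Gamma(\varepsilon,P)\big].
\end{align}
The denominator is $\Delta=m_t^2-x_1x_2r^2-x_2x_3P^2-x_1x_3(r+P)^2$. Only the coefficient of $\Gamma(\varepsilon,P)$ depends on the regulator, and we have fixed it by gauge invariance.

Set $P^2=0$ and choose the photon helicity that matches $P_R$. In units of $\Gamma(\varepsilon,r)$ for the $P_R$ vertex, $\int n/\Delta$ takes three values.
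\begin{itemize}
\item With the dipole on the $s$-channel boson, it is $-s\int x_1/\Delta=-B(s)$.
\item With the conjugate dipole there, $\gamma_5$ reverses the sign, and it is $-2s\int x_1x_3/\Delta\to1$.
\item With the dipole on the photon, it is $s\int[x_1(2x_1-1)-2x_1x_2]/\Delta\to1$. The first term vanishes by symmetry after the $x_2$ integration.
\end{itemize}
The dipole coupling is $vc/\sqrt2$ and there are two loop orientations. Also $|\Gamma(\varepsilon,r)|=8|S|/s$ times the electron coupling. With $y_t=\sqrt2m_t/v$ we obtain
\begin{equation}
(\kappa c)_{\rm dip}=12y_t\Big[\frac23\big(D^*-D\,B(s)\big)+\frac{\mathcal C_{\chi t_L}+\mathcal C_{\chi t_R}}{2e}\,(c_wc_{tB}+s_wc_{tW})\Big],
\label{eq:kdip}
\end{equation}
where $D=g'Y_\chi c_{tB}+gT_\chi c_{tW}$. For the other photon helicity the coefficients $c$ are conjugated.

\subsection{Loops through the electron line}

Take all momenta outgoing, with electron chain $[2|\cdots|1\rangle$, a positive-helicity photon $p_3$ and $G^0$ momentum $p_4$. Then $S\propto[23][3|p_4|1\rangle$, $t=(p_1+p_4)^2=-zs$ and $u=-(1-z)s$. The other helicity configurations follow by CP and by $1\leftrightarrow2$.

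\paragraph{The box.}
The electron emits a $Z$, which turns into $h$ by emitting $G^0$. The $h$ turns into a neutral vector $V$ by emitting the photon, and $V$ is reabsorbed. Let $a^\mu=f^{\mu\nu}q_{V\nu}$, and let $\ell$ be the internal electron momentum. The two orderings have numerators
\begin{equation}
[2|\slashed a\slashed\ell(2\slashed p_4-\slashed q_Z)|1\rangle,\qquad [2|(2\slashed p_4-\slashed q_Z)\slashed\ell\slashed a|1\rangle .
\end{equation}
The $q_Z$ terms remove the electron propagator and cancel each other.

For the rest, use $[2|\slashed a\propto[23][3|\slashed q_V$ and $\slashed a|1\rangle\propto|3][3|q_V|1\rangle$. In the first ordering $q_V=\ell-p_2$, and the resulting $\ell^2$ term gives a triangle. In the second, the term quadratic in the loop momentum vanishes because $[33]=0$. With Feynman parameters $x_0,x_V,x_Z,x_h$, the sum is $S\,\Phi/s$, where
\begin{equation}
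\Phi=2s\big\{C_0-t\,D_t[x_Z+x_h]+u\,D_u[x_Z(1-x_0)]\big\}.
\end{equation}
Here $D_t[w]=\int d^3x\,w/\Delta^2$ is the box in the $(s,t)$ channels, and $C_0=-\int d^2x/\Delta$ is the $VhZ$ triangle.

Put $x_Z=(1-\eta)\zeta$, $x_h=(1-\eta)(1-\zeta)$, $x_V=\eta\xi$ and $x_0=\eta(1-\xi)$. Then
\begin{equation}
\Delta=(1-\eta)\big[\eta\xi a+\eta(1-\xi)b+\mu^2\big],\qquad a=-s\zeta,\quad b=-t(1-\zeta),
\end{equation}
with $\mu^2=\zeta M^2+(1-\zeta)m_h^2-(1-\eta)\zeta(1-\zeta)M^2$. The mass of $V$ only shifts $a$ and drops out at leading power. The $\xi$ integral gives $[(\eta a+\mu^2)(\eta b+\mu^2)]^{-1}$. Two integrals are needed:
\begin{gather}
K(t)=\int\frac{(-t)\,d\eta\,d\zeta}{\eta b+\mu^2}\to\frac12\ln^2\frac{-t}{M^2}+\text{const},\\
\int\frac{\mu^2\,d\eta\,d\zeta}{(\eta a+\mu^2)(\eta b+\mu^2)}\to\int_0^1d\zeta\,\frac{\ln(a/b)}{a-b}=-\frac{\mathcal Y(t)}{2(s+t)},\qquad \mathcal Y(t)=\ln^2\frac st+\pi^2 .
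\label{eq:J}
\end{gather}
The first follows from $dK/d\ln(-t)\to\ln(-t/M^2)$. In the second, $\ln(s/t)=\ln|s/t|-i\pi$.

Partial fractions, based on $\zeta=-a/s$ and $1-\zeta=-b/t$, give the first two lines below. The third is the $s$ derivative of eq.~\eqref{eq:J} with $t\to u$:
\begin{align}
s\big\{C_0-tD_t[x_Z+x_h]\big\}&=\tfrac12\mathcal Y(t)-K(t),\nonumber\\
su\,D_u[x_Z(x_Z+x_h)]&=K(u)-\ln\frac{-u}{M^2}+1+\frac u{2t}\mathcal Y(u),\\
D_u[x_Zx_V]&=\frac{\mathcal Y(u)}{2t^2}+\frac{\ln(s/u)}{st}.\nonumber
\end{align}
The constant in $K$, and with it $m_h$, cancels in the sum. With $L=\ln(s/M^2)$,
\begin{equation}
{\rm Re}\,\Phi(M)=2L\Big[\ln\frac{1-z}z-1\Big]+\frac{2z-1}{z^2}\ln^2(1-z)-\frac2z\ln(1-z)+2 .
\label{eq:Phi}
\end{equation}
The term $2L\ln[(1-z)/z]$ agrees with soft $Z$ exchange acting on the tree-level $\gamma h$ amplitude.

The same box exists with two $W$ bosons and $G^\pm$. In general, a gauge boson $a$ turns $G^0$ into the scalar direction $-g_aT^a\langle H\rangle/v$. We linearize $H^\dagger H$ and $H^\dagger\sigma^bH$ along this direction. For $a,b=1,2$ the latter gives $-\frac12gv\,\delta^{ab}$. This is symmetric in $a,b$, so the two orderings again add to $\Phi$. The result is
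\begin{gather}
(\kappa c)_{\rm box}=\frac1e\Big[g_Z^2g_\chi\lambda_\chi\Phi(M)-\frac12\delta_{\chi L}\,g^3c_w\,c_{HWB}\Phi(M_W)\Big],\label{eq:kbox}\\
\lambda_L=-e(c_{HB}+c_{HW})+\tfrac12g_Zc_{HWB},\qquad \lambda_R=-2e\,c_{HB}+g_Zs_w^2c_{HWB}.\nonumber
\end{gather}
The CP-odd partners enter through $c\to c\pm i\tilde c$ for the two photon helicities.

\paragraph{The $W$ loop.}
The rotation of step 2 multiplies the $e\nu W$ vertex by $\exp(\pm2ivc^{(3)}_{H\ell}G^0)$. So $G^0$ is emitted from either end of the $W$ self-energy, with opposite signs. Attaching the photon everywhere gives the difference of two gauge-invariant half-off-shell vertices. Only one survives for each helicity.

Let $x_0$ belong to the neutrino and $x_2$ to the $W$ at the off-shell end. The magnetic part of the $WW\gamma$ vertex contributes $4(1-x_0)S$ to the numerator, and the convective part $-4x_0x_2S$. Including the factor $2v\cdot g^2/2$,
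\begin{equation}
\kappa^{(3)}_{H\ell}=4g^2s\!\int\!\frac{(1-x_0-x_0x_2)\,dx_0dx_2}{(1-x_0)M_W^2-x_0x_2t}
\to\frac{4g^2}z\Big[\frac{l^2}2-l+\frac{\pi^2}6+\frac12\Big],\qquad l=\ln\frac{zs}{M_W^2}.
\label{eq:kHl}
\end{equation}
This applies only to $e_L$. Eqs.~\eqref{eq:k4f}, \eqref{eq:kHf}, \eqref{eq:kdip}, \eqref{eq:kbox} and \eqref{eq:kHl} exhaust the diagrams of section~\ref{sec:six}, apart from $\mathcal O_W$ and $\mathcal O_{\tilde W}$.

\section{Optimal Observable Technique}
\label{sec:oot}

In the OOT \cite{AS,DN}, each event is weighted by the ratio of the interference term to the SM distribution. Let $x=\cos\theta$. Let $y=\cos\theta_*$ and $\phi_*$ describe the decay fermion in the $Z$ rest frame, with $\phi_*$ measured from the scattering plane.

We take the helicity amplitudes of ref.~\cite{EHX25} at $s\gg M^2$. For electron chirality $\sigma$, decay chirality $\tau$ and branching ratio $\mathcal B$, they give
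\begin{multline}
\frac{d\sigma}{dx\,dy\,d\phi_*}=\frac{3e^4\mathcal B}{128\pi^2s}\sum_{m=\pm1}\frac{(1+\sigma mx)^2}{1-x^2}\\
\times\Big|\hat g(1+m\tau y)+\frac{\tau s^{3/2}}{4M^3}\sin\theta\sin\theta_*(H_3+imH_1)e^{-im\phi_*}\Big|^2,
\label{eq:dist}
\end{multline}
where $m$ labels the photon helicity.

Beam polarizations weight the two chiralities by $w_{L,R}=(1\mp P_{e^-})(1\pm P_{e^+})/4$. Decays to flavour $f$ have $\langle\tau\rangle=-A_f$. Define
\begin{equation}
\bar g^2=\sum_\chi w_\chi\hat g_\chi^2,\qquad \alpha_i=\sum_\chi w_\chi\hat g_\chi H_i^\chi,\qquad \mathcal N=\frac{3e^4\mathcal B_f}{64\pi^2s}.
\end{equation}
Up to terms odd in both $x$ and $y$, the linearized distribution is
\begin{equation}
\mathcal N(1+x^2)\Big[\bar g^2\frac{1+y^2}{1-x^2}-\frac{s^{3/2}A_f}{2M^3}\frac{\sin\theta_*}{\sin\theta}(\alpha_3\cos\phi_*+\alpha_1\sin\phi_*)\Big].
\end{equation}
The optimal weights for this part are
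\begin{equation}
(u_3,u_1)=\frac{\sin\theta\sin\theta_*}{1+y^2}\,(\cos\phi_*,\sin\phi_*).
\end{equation}
They are even in $x$ and $y$, so the omitted terms affect neither their means nor their variances.

Let $X=\int(1+x^2)dx$ over the acceptance, and note that $\int_{-1}^1dy\,(1-y^2)/(1+y^2)=\pi-2$. For luminosity $\mathfrak L$, the sum of $u_i$ over events has mean $-\mathfrak L\mathcal N\pi(\pi-2)Xs^{3/2}A_f\alpha_i/2M^3$ and variance $\mathfrak L\mathcal N\pi(\pi-2)X\bar g^2$. Combining the decay channels gives uncorrelated estimates of $\alpha_1$ and $\alpha_3$ with
\begin{equation}
\frac1{{\rm Var}\,\alpha_i}=\frac{3(\pi-2)X\,e^4s^2\,\mathfrak L}{256\pi M^6\,\bar g^2}\sum_f\mathcal B_fA_f^2 .
\label{eq:var}
\end{equation}

\paragraph{Other tree-level operators.}
Consider the free parameters of eq.~\eqref{eq:gen} at $M/\sqrt s\to0$. The $\delta_\chi$ multiply the two SM shapes, and the ${\rm Re}\,\rho_\chi$ multiply $\sin^2\theta$ times these shapes. The parameter $\omega$ gives $\cos2\phi_*$ and $\sin2\phi_*$ terms. All are linearly independent, and all are orthogonal to the first harmonic in $\phi_*$.

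Normalize the parameters so that the diagonal blocks of the response and covariance matrices are of order one. The off-diagonal blocks are then $O(M/\sqrt s)$. They enter the Schur complement quadratically. Fitting these parameters therefore changes eq.~\eqref{eq:var} only at relative order $M^2/s$.

\paragraph{Loops.}
Insert $\delta H(z)$ in eq.~\eqref{eq:dist}, where $z=(1+\sigma mx)/2$. The weights $u_i$ average it with measure $z^2dz$. The two photon helicities have the same loop function and conjugate coefficients, so absorptive parts cancel in the sum. The measured $H_i^\chi$ is thus shifted by $U\sum_j\bar\kappa_jc_j$, with
\begin{equation}
\bar\kappa=\int z^2\,{\rm Re}\,\kappa\,dz\Big/\int z^2dz .
\end{equation}
CP-even operators shift $H_3$ and CP-odd operators shift $H_1$.

\section{Collider setup}
\label{sec:col}

We use the machine parameters of ref.~\cite{JL}, with $\mathfrak L=1$~ab$^{-1}$. The ILC has $\sqrt s=1$~TeV and $(P_{e^-},P_{e^+})=(\mp80\%,\pm30\%)$. CLIC has $\sqrt s=3$~TeV and $(\mp80\%,0)$.

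The analysis is analytic and at parton level. As in ref.~\cite{EHX25}, we use all visible $Z$ decays, require $\sin\theta>\sin0.33$, and take the decay fermion and its charge as identified. Beam radiation, reducible backgrounds and systematic errors are not included. The SM prediction is assumed to be subtracted.

The inputs are $\alpha_{\rm EM}=1/128$, $s_w^2=0.231$ and $(M,M_W,m_t,v)=(91.19,80.38,172.5,246.2)$~GeV. We have $X=2.457$ and $\sum_f\mathcal B_fA_f^2=0.513$. Eq.~\eqref{eq:var} then gives
\begin{equation}
\frac{\bar g^2}{{\rm Var}\,\alpha_i}=2.84\times10^{12}\ \text{(CLIC)},\qquad 3.50\times10^{10}\ \text{(ILC)}.
\end{equation}

The dimension-6 coefficients get independent Gaussian priors centred at zero. The default 95\% range is $|c_i|\le0.1$~TeV$^{-2}$. This corresponds to $C_i=1$ at $\Lambda=3.2$~TeV, the CLIC benchmark of ref.~\cite{JL}. For each chiral four-fermion coupling, and for the electron's $c^{(3)}_{H\ell}$, we take $0.01$~TeV$^{-2}$. Projected bounds on $eett$ operators at these machines are of order $10^{-3}$~TeV$^{-2}$ \cite{Snowmass}. These ranges are assumptions, and table~\ref{tab:kappa} allows others to be used.

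\section{Results}
\label{sec:res}

\subsection{Sensitivity of NP couplings}

Averaging eq.~\eqref{eq:Phi} over the full angular range gives $\bar\Phi=11-5L$. Within the acceptance, $0.027<z<0.973$, it gives $\bar\Phi=9.05-4.47L$. The unit $U$ is $4.19\times10^{-7}$~TeV$^2$ at CLIC and nine times larger at the ILC. Table~\ref{tab:kappa} lists the resulting coefficients. Top dipoles and boxes dominate the uncertainty. For $e_L$, the boxes are about as large as the dipoles.

\begin{table}[t]
\centering
\begin{tabular}{|l|cc|cc|}
\hline
 & \multicolumn{2}{c|}{CLIC} & \multicolumn{2}{c|}{ILC}\\
Coefficient & $e_L$ & $e_R$ & $e_L$ & $e_R$\\
\hline
$c_{HB}$ or $c_{H\tilde B}$ & 3.3 & 5.7 & 1.8 & 3.2\\
$c_{HW}$ or $c_{H\tilde W}$ & 3.3 & 0 & 1.8 & 0\\
$c_{HWB}$ or $c_{H\tilde WB}$ & 12.9 & 1.6 & 7.4 & 0.9\\
${\rm Re}\,c_{tB}$ & 9.3 & 15.1 & 6.2 & 8.9\\
${\rm Re}\,c_{tW}$ & 13.6 & 1.0 & 8.0 & 1.0\\
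${\rm Im}\,c_{tB}$ & 6.5 & 9.4 & 3.4 & 3.2\\
${\rm Im}\,c_{tW}$ & 8.5 & 1.0 & 2.8 & 1.0\\
21 Higgs currents, in quadrature & 2.9 & 1.7 & 2.9 & 1.7\\
$eet_Lt_L$ $(*)$ & 43 & 43 & 5.0 & 5.0\\
$eet_Rt_R$ $(*)$ & 44 & 44 & 5.2 & 5.2\\
Other four-fermion, in quadrature $(*)$ & 9.5 & 9.5 & 6.0 & 6.0\\
$c^{(3)}_{H\ell}$, $W$ loop $(*)$ & 47 & 0 & 21 & 0\\
\hline
$10^6\,\Delta_6H_3$ & 0.97 & 0.73 & 5.0 & 3.7\\
$10^6\,\Delta_6H_1$ & 0.73 & 0.47 & 3.4 & 1.8\\
\hline
\end{tabular}
\caption{Values of $|\bar\kappa|$, and the resulting 95\% uncertainties $\Delta_6H$ from dimension-6 loops. Starred rows have the range $0.01$~TeV$^{-2}$ and the others $0.1$~TeV$^{-2}$.}
\label{tab:kappa}
\end{table}

The shifts are linear in the $c_j$, so the marginalized distribution of $\alpha_i$ is Gaussian. The triangle inequality bounds its 95\% half-width for any correlation between the two chiralities:
\begin{equation}
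(\Delta\alpha_i)^2\le1.96^2\,{\rm Var}\,\alpha_i+\Big(\sum_\chi w_\chi|\hat g_\chi|\,\Delta_6H_i^\chi\Big)^2 .
\label{eq:marg}
\end{equation}
For example, CLIC with $P_{e^-}=-80\%$ has $\bar g^2=0.198$. The statistical half-width is $5.2\times10^{-7}$. The loop term is $2.2\times10^{-7}$ for $\alpha_1$ and $3.0\times10^{-7}$ for $\alpha_3$.

Eq.~\eqref{eq:map} converts these into the limits of table~\ref{tab:lim}. They come from terms linear in $1/\Lambda^4$. Marginalization costs 1--7\% at the ILC and 5--15\% at CLIC.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|ccc|ccc|}
\hline
 & & \multicolumn{3}{c|}{ILC} & \multicolumn{3}{c|}{CLIC}\\
 & $P_{e^-}$ & ref.~\cite{JL} & $c_i=0$ & marg. & ref.~\cite{JL} & $c_i=0$ & marg.\\
\hline
$C_{\tilde BW}/\Lambda^4$ & $-80\%$ & $^{+0.096}_{-0.103}$ & 0.070 & 0.075 & $^{+0.028}_{-0.045}$ & 0.0087 & 0.0101\\
$C_{BW}/\Lambda^4$ & $-80\%$ & 0.603 & 0.040 & 0.042 & 0.041 & 0.0053 & 0.0058\\
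$C_{WW}/\Lambda^4$ & $-80\%$ & 1.460 & 0.094 & 0.096 & 0.100 & 0.0121 & 0.0131\\
$C_{BB}/\Lambda^4$ & $+80\%$ & 0.165 & 0.0123 & 0.0125 & 0.011 & 0.00166 & 0.00174\\
\hline
\end{tabular}
\caption{95\% limits in TeV$^{-4}$ with 1~ab$^{-1}$, for one aNTGC operator at a time. The marginalized columns use eq.~\eqref{eq:marg}, with $\mathcal O_W$ and $\mathcal O_{\tilde W}$ set to zero.}
\label{tab:lim}
\end{table}

The Gaussian form of the priors is not essential. Put every coefficient at the edge of its range with the least favourable sign, and add the shift linearly to the statistical half-width. The CLIC limits become $0.024$, $0.0098$, $0.022$ and $0.0025$~TeV$^{-4}$, in the order of table~\ref{tab:lim}. All four are still below those of ref.~\cite{JL}.

The two omitted operators also obey eq.~\eqref{eq:kappa}, and they are measured at tree level in $W$ pair production. If they are bounded there by $10^{-3}$~TeV$^{-2}$, they would need $|\bar\kappa|\gtrsim400$ to shift $H^L$ by a tenth of its statistical limit. That is about eight times the largest entry in table~\ref{tab:kappa}. We expect them to be negligible, but have not proved it.

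\subsection{Correlation of aNTGCs}

All four couplings $H_{1,3}^{L,R}$ can be fitted together by sharing the luminosity equally between the two polarizations. The two runs measure $\alpha_i$ with $w_L$ and $w_R$ interchanged. We invert this $2\times2$ system and add $\Delta_6H$ in quadrature. For both chiralities, with the other three couplings free,
\begin{equation}
\begin{aligned}
\text{CLIC:}\quad&|H_1^\chi|<2.7\times10^{-6},&\quad&|H_3^\chi|<2.8\times10^{-6},\\
\text{ILC:}\quad&|H_1^\chi|<2.0\times10^{-5},&&|H_3^\chi|<2.1\times10^{-5}.
\end{aligned}
\end{equation}
The limits on $H_1^R$ and $H_3^R$ include every dimension-6 operator at one loop and leading power. They need no assumption about $\mathcal O_W$ or $\mathcal O_{\tilde W}$.

The direction $(C_{BB},C_{BW},C_{WW})\propto(s_w^2,4s_wc_w,4c_w^2)$ gives $H_1^L=H_1^R=0$. No $Z\gamma$ analysis can bound it, and $ZZ$ production \cite{Jahedi} is needed.

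\subsection{Sensitivity comparison with earlier projections}

For the CP-violating coefficients, the marginalized limits improve on ref.~\cite{JL} by factors of 13--15 at the ILC and 6--8 at CLIC. This gain comes from the decay azimuth and depends on quark tagging. A tagging power $q$ multiplies the statistical error by about $q^{-1/2}$ and leaves the loop term unchanged. For $q=0.2$ the CLIC limits are $0.020$, $0.012$, $0.027$ and $0.0038$~TeV$^{-4}$.

Table~\ref{tab:ehx} compares our result with table 2 of ref.~\cite{EHX25} at that paper's luminosity. Its authors also present a multivariable refinement, and we do not claim to exceed it in statistical reach.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|ccc|}
\hline
$\sqrt s$ & $(P_{e^-},P_{e^+})$ & ref.~\cite{EHX25}, $c_i=0$ & statistical & loops & marginalized\\
\hline
1 TeV & $(0,0)$ & 16 & 11.4 & 4.5 & 12\\
1 TeV & $(-80\%,+30\%)$ & 12 & 9.6 & 5.3 & 11\\
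3 TeV & $(0,0)$ & 1.7 & 1.26 & 1.04 & 1.6\\
3 TeV & $(-80\%,+30\%)$ & 1.3 & 1.07 & 1.15 & 1.6\\
\hline
\end{tabular}
\caption{$2\sigma$ limits on $10^6|h_1^Z|$ with 5~ab$^{-1}$. The last three columns are from this work.}
\label{tab:ehx}
\end{table}

At 3~TeV and 5~ab$^{-1}$, the loop uncertainty is as large as the statistical one. A projection at this level therefore holds as a limit on dimension-8 operators only if the top dipoles and the $X^2H^2$ coefficients are known to well below $0.1$~TeV$^{-2}$. With ranges of $0.03$~TeV$^{-2}$, the polarized limit returns to $1.1\times10^{-6}$.

\section{Conclusion}
\label{sec:con}

We have determined how dimension-6 operators imitate aNTGCs in $e^+e^-\to Z\gamma$ at high energy. Their one-loop amplitude grows as $v\sqrt s/\Lambda^2$. It consists of fermion triangles, a single box function and a $W$ loop, together with the $\mathcal O_W$ and $\mathcal O_{\tilde W}$ terms for left-handed electrons, which we have not computed. The boxes are missed by any calculation of the triple gauge vertex alone.

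These amplitudes give the marginalized analysis left open in ref.~\cite{JL}, up to those two operators. For the stated priors and 1~ab$^{-1}$, the limits stay within about 15\% of the single-operator ones. The distinguishable dimension-8 contact terms cost only $O(M_Z^2/s)$. At the higher CLIC luminosity of 5~ab$^{-1}$, aNTGC limits must be fitted together with top and Higgs data, and table~\ref{tab:kappa} supplies the coefficients for such a fit.

\end{document}
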